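\documentclass{autart}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}
\allowdisplaybreaks[4]

\begin{document}

\begin{frontmatter}

\title{Necessary and sufficient stability conditions of bounded order for reaction-diffusion PDEs coupled with an ODE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
Coupled PDE-ODE, reaction-diffusion equation, modal decomposition, LMI, converse theorem, rational approximation
\end{keyword}

\begin{abstract}
We consider a reaction-diffusion equation driven at its boundary by a linear ODE, whose input is a Dirichlet or Neumann trace of the PDE. Lhachemi and Prieur gave sufficient LMI conditions for the stability of this loop. We give conditions that are necessary and sufficient. They involve $N$ modes of the PDE and a gain $L$ that corrects the modal truncation. When $L$ is adapted to the ODE, an explicit order $N^*$, independent of the stability margin, characterizes stability and the exact decay rate for all ODEs of given dimension and norm. When $L$ is fixed in advance, a stability margin $\delta$ is certified with $O(\log(1/\delta)/\log\log(1/\delta))$ modes. We prove that no test based on a fixed finite-dimensional model of the PDE can improve on this order. The same LMI also counts the unstable eigenvalues.
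\end{abstract}

\end{frontmatter}

\section{Introduction}

Loops made of a diffusion process and a finite-dimensional system arise when a parabolic plant is driven by an implementable controller. They also arise when a lumped plant is actuated or sensed through a diffusive medium~\cite{krstic}. In both situations one wants to decide by a finite computation whether the loop is stable, and how fast it decays.

Several families of sufficient conditions are available, based on Legendre projections~\cite{baudouin,bsg}, on partial integral equations~\cite{peet} or, for bounded couplings, on matrix-valued Lyapunov functions~\cite{atamas}. The work closest to ours is that of Lhachemi and Prieur~\cite{LP}. For variable coefficients, Robin boundary conditions and pointwise traces, they derive linear matrix inequalities (LMIs) from the first $N$ modes of the PDE. They prove that these LMIs imply exponential stability in $H^1$-norm, and point out that they are only sufficient.

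Less is known in the converse direction. Baudouin, Seuret and Gouaisbaut~\cite{baudouin} asked whether stability forces their own LMIs to be feasible at some order. Feasibility for large $N$ is known for observer-based controllers with a particular structure~\cite{katz,LP2}. For constant coefficients, Bajodek, Lhachemi and Valmorbida~\cite{blv} characterize stability by the roots of a transcendental equation. They also give sufficient matrix conditions for instability, which they conjecture to be necessary. For time-delay systems, necessity has been proved, with an order that depends on the system under test~\cite{delay1,delay2}. We are not aware of a converse theorem with a quantified order for the loops of~\cite{LP}, nor of any lower bound on that order.

This paper provides both. We introduce one LMI, of the same size as the main LMI of~\cite{LP}, which covers Dirichlet and Neumann traces together and depends on a row vector $L$. The results are as follows.
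\begin{itemize}
\item Any solution of the LMI gives the number of eigenvalues to the right of a prescribed vertical line (Theorem~\ref{thm1}).
\item There is an explicit order $N^*$ at which the condition, with $L$ free, is necessary and sufficient for all ODEs of given dimension and norm (Theorem~\ref{thm2}(i)). A suitable $L$ is produced by a geometrically convergent iteration (Proposition~\ref{prop1}).
\item For an explicit $L$ that depends on the PDE only, the certified decay rate tends to the true one with an error at most $e^{-\sigma N\log N}$, for some $\sigma>0$ (Theorem~\ref{thm2}(ii)).
\item Up to the value of $\sigma$, this is the best accuracy of any test built on a model of the PDE chosen independently of the ODE (Theorem~\ref{thm3}). In particular, no such test is exact at a finite order.
\end{itemize}

Some ingredients are borrowed. The modal framework is that of~\cite{LP}. Summarizing the residual modes by one $L^2$ gain is done in~\cite{sf1,sf2}. Our change of variable solves a Sylvester equation, as in moment matching~\cite{astolfi} and in the design of~\cite{natarajan}. The iteration resembles the iterative rational Krylov algorithm~\cite{irka}, and its analysis uses the contour integrals of~\cite{delves}.

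Section~\ref{sec2} collects classical facts. The stability conditions are established in Section~\ref{sec3} and the lower bound in Section~\ref{sec4}. Section~\ref{sec5} concludes.

\section{Notation and properties}\label{sec2}

The Euclidean and induced matrix norms are written $\Vert\cdot\Vert$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(0,1)=H^0(0,1)$. We write $f\lesssim g$ when $f$ is at most a constant multiple of $g$. Zeros and eigenvalues are counted with multiplicity.

Throughout, $\theta_1,\theta_2\in[0,\pi)$, $p\in\mathcal C^2([0,1])$ with $p>0$, and $\tilde q\in\mathcal C^0([0,1])$. Set
\[
\mathcal B_1f=\cos(\theta_1)f(0)-\sin(\theta_1)f'(0),\qquad
\mathcal B_2f=\cos(\theta_2)f(1)+\sin(\theta_2)f'(1).
\]
Let $\mathcal Af=-(pf')'+(\tilde q+q_c)f$ on $D(\mathcal A)=\{f\in H^2(0,1):\mathcal B_1f=\mathcal B_2f=0\}$, where $q_c\in\R$ is chosen so that $\mathcal A$ is positive definite. Its eigenvalues $0<\lambda_1<\lambda_2<\cdots$ are simple, and its unit eigenfunctions $\phi_k$ form a Hilbert basis. We put $\mu_k=q_c-\lambda_k$. For $j\in\{0,1,2\}$, the norm of $D(\mathcal A^{j/2})$ is equivalent to the $H^j$-norm.

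Let $T=\int_0^1p^{-1/2}$ and $\vartheta(\xi)=T^{-1}\int_0^\xi p^{-1/2}$. The Liouville transformation gives the following classical asymptotics~\cite[Ch.~1]{levitan}. There are $\iota\in\{0,\frac12,1\}$ and $\varphi\in\{0,\frac\pi2\}$ such that, with $\Omega_k=(k-\iota)\pi$ and a suitable sign for $\phi_k$,
\begin{equation}\label{asym}
\begin{aligned}
\lambda_k&=\Omega_k^2/T^2+O(1),\\
\phi_k(\xi)&=\sqrt{2/T}\,p(\xi)^{-1/4}\cos(\Omega_k\vartheta(\xi)-\varphi)+O(1/k),\\
\phi_k'(\xi)&=-\sqrt{2/T^3}\,\Omega_k\,p(\xi)^{-3/4}\sin(\Omega_k\vartheta(\xi)-\varphi)+O(1),
\end{aligned}
\end{equation}
uniformly in $\xi$. In particular,
\begin{equation}\label{gap}
|\mu_j-\mu_k|\gtrsim(j+k)|j-k|,\qquad j,k\ge1 .
\end{equation}

We also use two matrix results, where $F$ is a real square matrix and $P$ is real symmetric.

\emph{Inertia theorem}~\cite{ostrowski}. If $F^\top P+PF\prec0$, then $P$ is invertible and $F$ has no imaginary eigenvalue. Moreover, the number of eigenvalues of $F$ with positive real part equals the number of negative eigenvalues of $P$.

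\emph{Strict KYP lemma}~\cite{rantzer}. Suppose that $F$ has no imaginary eigenvalue, that $Y$ is a real column and that $Q$ is real symmetric. If $\mathsf v^*Q\mathsf v<0$ for $\mathsf v=\left[\begin{smallmatrix}(\ii\omega I-F)^{-1}Y\\1\end{smallmatrix}\right]$ and all $\omega\in\R\cup\{\infty\}$, then $Q+\left[\begin{smallmatrix}F^\top P+PF&PY\\Y^\top P&0\end{smallmatrix}\right]\prec0$ for some $P$.

\section{Necessary and sufficient stability conditions}\label{sec3}

\subsection{Coupled PDE-ODE systems}

Fix $\zeta_m\in[0,1]$, and let $\mathcal Tf$ denote either $f(\zeta_m)$ or $f'(\zeta_m)$. We study
\begin{subequations}\label{sys}
\begin{align}
&z_t=(pz_\xi)_\xi-\tilde qz,\qquad t>0,\ \xi\in(0,1),\\
&\mathcal B_1z(t,\cdot)=0,\qquad \mathcal B_2z(t,\cdot)=y(t)=Cx(t),\\
&\dot x(t)=Ax(t)+B\,\mathcal Tz(t,\cdot),
\end{align}
\end{subequations}
with $A\in\R^{n\times n}$, $B\in\R^n$, $C\in\R^{1\times n}$ and initial data $(z_0,x_0)$. These are the two systems of~\cite{LP}. The PDE, including $\mathcal T$, is fixed once and for all. We denote by $\mathcal K(n,\kappa)$ the set of ODEs of dimension $n$ with $\Vert A\Vert\le\kappa$ and $\Vert B\Vert\Vert C\Vert\le\kappa$.

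Let $\ell$ solve $(p\ell')'=(\tilde q+q_c)\ell$ with $\mathcal B_1\ell=0$ and $\mathcal B_2\ell=1$. Put $g=\mathcal T\ell$ and $A_e=A+gBC$. In the variable $w=z-\ell y$, system (\ref{sys}) becomes
\begin{equation}\label{hom}
w_t=(q_c-\mathcal A)w-\ell u,\qquad \dot x=A_ex+B\,\mathcal Tw,
\end{equation}
where $u=\dot y-q_cy=C(A_e-q_cI)x+CB\,\mathcal Tw$.

Define $b_k=-\langle\ell,\phi_k\rangle$ and $c_k=\mathcal T\phi_k$. We have $(\phi_k(1),\phi_k'(1))=\tau_k(\sin\theta_2,-\cos\theta_2)$ with $\tau_k\ne0$, and Green's identity gives $b_k=-p(1)\tau_k/\lambda_k$. Hence, by (\ref{asym}),
\begin{equation}\label{bc}
b_k\neq0,\qquad b_k=O(1/k),\qquad c_k=O(k).
\end{equation}

For $s\in\C$, let $\psi(\cdot,s)$ solve $(p\psi')'-\tilde q\psi=s\psi$ with $\psi(0)=\sin\theta_1$ and $\psi'(0)=\cos\theta_1$. The functions $\chi(s)=\mathcal B_2\psi(\cdot,s)$ and $\nu(s)=\mathcal T\psi(\cdot,s)$ are entire. The zeros of $\chi$ are the $\mu_k$, and they are simple. Expanding $\psi/\chi-\ell\in D(\mathcal A)$ in the basis $(\phi_k)$ gives the transfer function of the PDE:
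\begin{equation}\label{G}
G(s)=\frac{\nu(s)}{\chi(s)}=g+(s-q_c)\sum_{k\ge1}\frac{b_kc_k}{s-\mu_k}.
\end{equation}
For the ODE, set $d(s)=\det(sI-A)$, $m(s)=C\adj(sI-A)B$ and $K=m/d$.

An eigenvector of (\ref{sys}) has the form $(\alpha\psi,x)$ with $(sI-A)x=\alpha\nu B$ and $Cx=\alpha\chi$. The eigenvalues are therefore the zeros of
\[
\Delta=\chi d-\nu m .
\]
We shall also use
\[
S(s)=\frac{(s-q_c)K(s)}{1-G(s)K(s)},\qquad
D_N(s)=\big(d(s)-G(s)m(s)\big)\prod_{j\le N}(s-\mu_j).
\]
On $\C\setminus\{\mu_k:k>N\}$, the function $D_N$ is holomorphic and has the same zeros as $\Delta$.

\begin{lem}\label{lem1}
Let $n\ge1$, $\kappa>0$ and $\bar\eta\ge0$. There exist $J\ge1$ and $\rho\ge\max\{2\kappa,2\bar\eta,|q_c|\}$ such that $|\mu_j|\le\rho-1$ for $j\le J$, $\mu_{J+1}\le-\rho-1$, and $|G(s)|\le|s|/(4\kappa)$ on
\[
\mathcal U=\{|s|=\rho\}\cup\{|s|\ge\rho,\ \re s\ge-\bar\eta\}.
\]
For every ODE in $\mathcal K(n,\kappa)$, one then has $|GK|\le\frac12$ and $|S|\le8\kappa$ on $\mathcal U$. Moreover, $\Delta$ has no zero in $\mathcal U$ and exactly $M=n+J$ zeros in $\{|s|<\rho\}$.
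\end{lem}

\textbf{Proof.}
Take $\rho=-(\mu_J+\mu_{J+1})/2$ with $J$ large. The conditions on $\rho$ and on the $\mu_j$ hold by (\ref{asym}). For $s\in\mathcal U$, (\ref{gap}) gives
\[
|s-\mu_k|\ge\big|\rho-|\mu_k|\big|\gtrsim k(1+|k-J|).
\]
By (\ref{bc}) and (\ref{G}),
\[
\frac{|G(s)|}{|s|}\lesssim\frac1\rho+\sum_{k\ge1}\frac1{k(1+|k-J|)}=O\Big(\frac{\log J}J\Big),
\]
which gives the bound on $G$ for $J$ large. On $\mathcal U$ we also have $|K(s)|\le\kappa/(|s|-\kappa)\le2\kappa/|s|$ and $|s-q_c|\le2|s|$. The bounds on $GK$ and $S$ follow, and $\Delta=\chi d(1-GK)$ does not vanish on $\mathcal U$. By Rouch\'e's theorem, $D_J$ and $d(s)\prod_{j\le J}(s-\mu_j)$ have the same number of zeros in the disc.
\qed

We can thus define
\[
\eta^*=-\max\{\re s:\Delta(s)=0\}.
\]
The next lemma is standard. It shows that $\eta^*$ is the optimal decay rate, so that (\ref{sys}) is exponentially stable if and only if $\eta^*>0$.

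\begin{lem}\label{lem2}
Let $\eta<\eta^*$ and $j\in\{0,1,2\}$. Whenever $z_0-\ell Cx_0\in D(\mathcal A^{j/2})$,
\begin{equation}\label{decay}
\Vert z(t,\cdot)\Vert_{H^j}+\Vert x(t)\Vert\lesssim e^{-\eta t}\big(\Vert z_0\Vert_{H^j}+\Vert x_0\Vert\big),\qquad t\ge0 .
\end{equation}
This estimate is false for $\eta>\eta^*$.
\end{lem}

\textbf{Proof.}
The generator of (\ref{hom}) is $(q_c-\mathcal A)\oplus0$ plus a perturbation. By (\ref{bc}), this perturbation is bounded from $D(\mathcal A^\alpha)\times\C^n$ to $L^2\times\C^n$ for $\alpha\in(3/4,1)$. Hence the generator has domain $D(\mathcal A)\times\C^n$ and compact resolvent, and its semigroup is analytic~\cite[Sec.~3.2]{pazy}. The growth bound of an analytic semigroup equals the spectral bound~\cite[Sec.~4.4]{pazy}, which gives the case $j=0$. The case $j=2$ follows because the semigroup commutes with its generator, and the case $j=1$ by interpolation. For the last claim, use an eigenvector.
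\qed

The cases $j=1$ and $j=2$ also give the decay of the Dirichlet and Neumann coupling signals. They therefore contain the estimates obtained in~\cite{LP}.

\subsection{Preliminary spectral reduction}

The modes $w_k=\langle w,\phi_k\rangle$ satisfy $\dot w_k=\mu_kw_k+b_ku$. For $N\ge1$, put
\begin{gather*}
W=[w_1\ \cdots\ w_N]^\top,\qquad A_N=\mathrm{diag}(\mu_1,\dots,\mu_N),\\
B_N=[b_1\ \cdots\ b_N]^\top,\qquad C_N=[c_1\ \cdots\ c_N].
\end{gather*}
In a plain truncation, the modes $k>N$ are driven by $u$. We shall make them depend on a filtered signal $v=u+LW$ instead, with $L\in\R^{1\times N}$. The transfer function from $u$ to $v$ is
\[
h(s)=1+L(sI-A_N)^{-1}B_N=\frac{\varpi(s)}{\prod_{j\le N}(s-\mu_j)},\qquad
\varpi(s)=\det(sI-A_N+B_NL).
\]
Since $b_j\ne0$, every real monic polynomial $\varpi$ of degree $N$ is obtained from exactly one $L$, namely
\[
L_j=\frac{\varpi(\mu_j)}{b_j\prod_{i\le N,\,i\ne j}(\mu_j-\mu_i)} .
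\]
We call $(N,L,\eta)$ \emph{admissible} if $\mu_{N+1}<-\eta$ and $\varpi(\mu_k)\ne0$ for all $k>N$.

For an admissible triple and $k>N$, define
\[
\Lambda_k=b_kL(\mu_kI-A_N+B_NL)^{-1},\qquad e_k=w_k-\Lambda_kW .
\]
We have $\dot W=(A_N-B_NL)W+B_Nv$ and $\dot w_k=\mu_kw_k-b_kLW+b_kv$. The terms in $W$ cancel in $\dot e_k-\mu_ke_k$, and $1-L(sI-A_N+B_NL)^{-1}B_N=1/h(s)$. Hence
\begin{equation}\label{res}
\dot e_k=\mu_ke_k+\frac{b_k}{h(\mu_k)}\,v,\qquad k>N .
\end{equation}
Moreover, $\mathcal Tw=\tilde C_NW+\mathcal R$ with
\[
\tilde C_N=C_N+\sum_{k>N}c_k\Lambda_k,\qquad \mathcal R=\sum_{k>N}c_ke_k .
\]
The series defining $\tilde C_N$ converges because $\Lambda_k=O(k^{-3})$. The vector $X=[W^\top\ x^\top]^\top$ then satisfies
\begin{equation}\label{trunc}
\dot X=FX+Y\mathcal R,\qquad v=HX+CB\,\mathcal R,
\end{equation}
where
\begin{gather*}
F=\begin{bmatrix}A_N+B_NCB\tilde C_N&B_NC(A_e-q_cI)\\B\tilde C_N&A_e\end{bmatrix},\qquad
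Y=\begin{bmatrix}B_NCB\\B\end{bmatrix},\\
H=\begin{bmatrix}L+CB\tilde C_N&C(A_e-q_cI)\end{bmatrix}.
\end{gather*}

The transfer function of (\ref{res}) from $v$ to $\mathcal R$, and a bound for it, are
\[
E(s)=\sum_{k>N}\frac{b_kc_k}{h(\mu_k)(s-\mu_k)},\qquad
\gamma=\Big(\sum_{k>N}\frac{b_k^2}{h(\mu_k)^2}\Big)^{1/2}\Big(\sum_{k>N}\frac{c_k^2}{(\mu_k+\eta)^2}\Big)^{1/2}.
\]
Indeed, the Cauchy--Schwarz inequality gives $|E(s)|\le\gamma$ for $\re s\ge-\eta$. In terms of transfer functions, the change of variable reads
\[
G=G_N+(s-q_c)hE,\qquad G_N=g+(s-q_c)\tilde C_N(sI-A_N)^{-1}B_N .
\]
Thus the error of the model $G_N$ is small near the roots of $\varpi$, which we are free to choose.

Subtract $B_NC$ times the second block row of $sI-F$ from the first, and take a Schur complement. This gives
\begin{equation}\label{det}
\det(sI-F)=(d-G_Nm)\prod_{j\le N}(s-\mu_j)=D_N+(s-q_c)\varpi mE .
\end{equation}
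In (\ref{trunc}) we have $y=K(G_Ny+\mathcal R)$ and $v=(s-q_c)hy$. The transfer function from $\mathcal R$ to $v$ is therefore
\[
\Phi=H(sI-F)^{-1}Y+CB=\frac{(s-q_c)\varpi m}{\det(sI-F)} .
\]
With $\Psi=hS=(s-q_c)\varpi m/D_N$, identity (\ref{det}) yields
\begin{equation}\label{ident}
D_N=\det(sI-F)(1-E\Phi),\qquad \det(sI-F)=D_N(1+E\Psi),\qquad \Phi=\frac{\Psi}{1+E\Psi}.
\end{equation}

\subsection{Main results}

Our condition is the following LMI in the symmetric matrix $P$:
\begin{equation}\label{lmi}
\Theta=\begin{bmatrix}F^\top P+PF+2\eta P&PY\\Y^\top P&-1\end{bmatrix}
+\gamma^2\begin{bmatrix}H^\top\\CB\end{bmatrix}\begin{bmatrix}H&CB\end{bmatrix}\prec0 .
\end{equation}
We write $\mathcal L_\eta$ for the line $\{\re s=-\eta\}$.

\begin{thm}\label{thm1}
Let $(N,L,\eta)$ be admissible and let $P=P^\top$ satisfy (\ref{lmi}). Then $P$ is invertible and $\Delta$ has no zero on $\mathcal L_\eta$. The number of zeros of $\Delta$ with $\re s>-\eta$ equals the number of negative eigenvalues of $P$. In particular, $\eta<\eta^*$ if $P\succ0$, and $\eta>\eta^*$ otherwise.
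\end{thm}

\textbf{Proof.}
The upper left block of $\Theta$ gives $(F+\eta I)^\top P+P(F+\eta I)\prec0$. By the inertia theorem, $P$ is invertible and $F$ has no eigenvalue on $\mathcal L_\eta$. The number of eigenvalues of $F$ to the right of $\mathcal L_\eta$ is the number of negative eigenvalues of $P$.

For $s\in\mathcal L_\eta$, evaluate the Hermitian form $\Theta$ at $\left[\begin{smallmatrix}(sI-F)^{-1}Y\\1\end{smallmatrix}\right]$. The terms in $P$ cancel, so $\gamma|\Phi(s)|<1$. The lower right entry of $\Theta$ gives $\gamma|CB|<1$, so $\gamma|\Phi(s)|<1$ also holds for all large $|s|$. Hence $|E\Phi|<1$ on the boundary of every large half-disc $\{\re s\ge-\eta,\ |s+\eta|\le\varrho\}$. The first identity in (\ref{ident}) and Rouch\'e's theorem conclude the proof.
\qed

\begin{rem}
A solution $P\succ0$ also provides a Lyapunov functional. Suppose that $\beta=\sum_{k>N}c_k^2/(\mu_k+\eta)^2$ is positive, and set
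\[
V=X^\top PX+\beta\sum_{k>N}|\mu_k+\eta|\,e_k^2 .
\]
This is equivalent to $\Vert w\Vert_{H^1}^2+\Vert x\Vert^2$. Young's inequality in (\ref{res}), together with $\mathcal R^2\le\beta\sum_{k>N}(\mu_k+\eta)^2e_k^2$, gives
\[
\dot V+2\eta V\le\begin{bmatrix}X\\\mathcal R\end{bmatrix}^\top\Theta\begin{bmatrix}X\\\mathcal R\end{bmatrix}\le0 .
\]
\end{rem}

We turn to the converse. Fix $n,\kappa,\bar\eta$, take $J,\rho,M$ from Lemma~\ref{lem1}, and set $R=2M\rho$. For $N\ge M$, define
\[
\bar\gamma_N=\Big(\sum_{k>N}b_k^2\Big)^{1/2}\Big(\sum_{k>N}\frac{c_k^2}{(|\mu_k|-\rho)^2}\Big)^{1/2},\qquad
\varepsilon_N=\frac{2^n(2R)^N}{\prod_{J<j\le N}|\mu_j|}.
\]
By (\ref{asym}) and (\ref{bc}), $\bar\gamma_N=O(1/N)$ and $\varepsilon_N=e^{-2N\log N+O(N)}$. Let $N^*$ be the smallest $N\ge M$ such that
\begin{equation}\label{Nstar}
|\mu_{N+1}|\ge2R,\qquad 256\,\kappa\,\bar\gamma_N<1,\qquad \varepsilon_N\le1 .
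\end{equation}
These inequalities then hold for all $N\ge N^*$. The integer $N^*$ depends only on the PDE and on $n,\kappa,\bar\eta$.

For an ODE in $\mathcal K(n,\kappa)$, let $a_*$ be the real monic polynomial whose roots are the $M$ zeros of $\Delta$ in $\{|s|<\rho\}$.

\begin{thm}\label{thm2}
Let $N\ge N^*$, $|\eta|\le\bar\eta$ and $(A,B,C)\in\mathcal K(n,\kappa)$.
\begin{enumerate}
\item[(i)] One has $\eta<\eta^*$ if and only if there exist $L$, with $(N,L,\eta)$ admissible, and $P\succ0$ such that (\ref{lmi}) holds. More precisely, for $\varpi=s^{N-M}a_*$, the LMI has a symmetric solution if and only if $\Delta$ has no zero on $\mathcal L_\eta$.
\item[(ii)] For $\varpi=s^N$, the LMI has a symmetric solution whenever all zeros of $\Delta$ are at distance at least
\[
\delta_N=R\,\varepsilon_N^{1/M}=\exp\Big(-\frac2MN\log N+O(N)\Big)
\]
from $\mathcal L_\eta$. In particular, it has a solution $P\succ0$ whenever $\eta\le\eta^*-\delta_N$.
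\end{enumerate}
\end{thm}

\begin{rem}
The order $N^*$ does not increase as the system approaches instability. In (ii), $L$ is the gain that makes $A_N-B_NL$ nilpotent, and it depends on the PDE only. The constants in (\ref{Nstar}) have not been optimized. Theorem~\ref{thm1} allows the LMI to be tried at any smaller admissible order.
\end{rem}

\textbf{Proof.}
\emph{Step 1: a frequency criterion.} We claim that, for any admissible triple, (\ref{lmi}) has a symmetric solution as soon as
\begin{equation}\label{freq}
\Delta\ne0\ \text{on}\ \mathcal L_\eta\qquad\text{and}\qquad \gamma\sup_{\mathcal L_\eta}|\Psi|<\tfrac12 .
\end{equation}
Indeed, $|E\Psi|<\frac12$ on $\mathcal L_\eta$. By (\ref{ident}), $F$ has no eigenvalue on $\mathcal L_\eta$ and
\[
\gamma\sup_{\mathcal L_\eta}|\Phi|\le2\gamma\sup_{\mathcal L_\eta}|\Psi|<1 .
\]
The claim follows from the KYP lemma applied to $F+\eta I$.

In Steps 2--4 we take $\varpi=s^{N-M}a$, where $a$ is any real monic polynomial of degree $M$ with all roots in $\{|s|<\rho\}$. The triple $(N,L,\eta)$ is then admissible. We use repeatedly that $\rho/R=1/(2M)$ and
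\[
\Big(1+\frac1{2M}\Big)^M\le2,\qquad\Big(1-\frac1{2M}\Big)^{-M}\le2 .
\]

\emph{Step 2: the residual gain.} For $k>N$,
\[
\frac1{|h(\mu_k)|}=\frac{|\mu_k|^M}{|a(\mu_k)|}\prod_{j\le N}\Big|1-\frac{\mu_j}{\mu_k}\Big| .
\]
Since $|\mu_k|\ge R$, the quotient is at most $2$, and so is the product over $j\le J$. The remaining factors lie in $(0,1)$. Therefore
\begin{equation}\label{gam}
\gamma\le4\bar\gamma_N,\qquad\text{and}\qquad|E(s)|\le4\bar\gamma_N\ \text{ for }|s|\le\rho .
\end{equation}

\emph{Step 3: high frequencies.} For $j>J$ we have $\mu_j<-2\bar\eta$, so that
\begin{equation}\label{dist}
|s-\mu_j|\ge\max\{|s|,|\mu_j|/2\},\qquad s\in\mathcal L_\eta,\ j>J .
\end{equation}
Let $s\in\mathcal L_\eta$ with $|s|\ge R$. Then $|a(s)|\le2|s|^M$ and $\prod_{j\le J}|s|/|s-\mu_j|\le2$. With (\ref{dist}), this gives $|h(s)|\le4$. By Lemma~\ref{lem1}, $|\Psi(s)|\le32\kappa$.

\emph{Step 4: low frequencies.} The function
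\[
\hat S=\frac{(s-q_c)\,m\,a_*}{D_J}=\frac{S\,a_*}{\prod_{j\le J}(s-\mu_j)}
\]
is holomorphic on $\{|s|\le\rho\}$, because $a_*$ cancels the zeros of $D_J$. On $\mathcal U\cap\{|s|\le R\}$ we have $|s-\mu_j|\ge1$ for $j\le J$, and hence
\begin{equation}\label{Shat}
|\hat S|\le8\kappa(2R)^M .
\end{equation}
By the maximum principle, (\ref{Shat}) also holds on $\{|s|\le\rho\}$. It thus holds on $\mathcal L_\eta\cap\{|s|\le R\}$. Now
\begin{equation}\label{Psi}
\Psi=\hat S\;\frac a{a_*}\;\frac{s^{N-M}}{\prod_{J<j\le N}(s-\mu_j)} .
\end{equation}
With (\ref{dist}), we obtain $|\Psi|\le8\kappa\varepsilon_N|a/a_*|$ on $\mathcal L_\eta\cap\{|s|\le R\}$.

\emph{Step 5: conclusion.} Suppose that $\Delta$ has no zero on $\mathcal L_\eta$ and that
\begin{equation}\label{crit}
\varepsilon_N|a(s)|\le4|a_*(s)|\qquad\text{for }s\in\mathcal L_\eta,\ |s|\le R .
\end{equation}
Then $|\Psi|\le32\kappa$ on $\mathcal L_\eta$. By (\ref{gam}) and (\ref{Nstar}), $\gamma\sup_{\mathcal L_\eta}|\Psi|\le128\kappa\bar\gamma_N<\frac12$. So the LMI is solvable by Step~1.

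For $a=a_*$, condition (\ref{crit}) holds because $\varepsilon_N\le1$. For $a=s^M$, the assumption in (ii) gives $|a_*|\ge\delta_N^M=\varepsilon_NR^M$ on $\mathcal L_\eta$, and (\ref{crit}) holds again. The reverse implications in (i), and the sign of $P$, follow from Theorem~\ref{thm1}.
\qed

For a single system, this gives the following.

\begin{cor}\label{cor1}
Fix any ODE and take $\varpi=s^N$.
\begin{enumerate}
\item[(a)] System (\ref{sys}) is exponentially stable if and only if (\ref{lmi}) with $\eta=0$ has a solution $P\succ0$ for some admissible $N$. It then has one for all large $N$.
\item[(b)] One has $\eta^*<0$ if and only if (\ref{lmi}) has a solution $P\not\succeq0$ for some admissible triple with $\eta\le0$.
\item[(c)] Let $\eta_N$ be the supremum of the admissible $\eta$ for which (\ref{lmi}) has a solution $P\succ0$. Let $r$ be the largest multiplicity of a zero of $\Delta$ on $\mathcal L_{\eta^*}$. Then
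\[
0\le\eta^*-\eta_N\le\exp\Big(-\frac2rN\log N+O(N)\Big).
\]
\end{enumerate}
\end{cor}

\textbf{Proof.}
Choose $\kappa$ such that the ODE is in $\mathcal K(n,\kappa)$, and take $\bar\eta=|\eta^*|+1$. Items (a) and (b) follow from Theorems~\ref{thm1} and~\ref{thm2}(ii). For (b), pick $\eta\in(\eta^*,0]$ such that $\mathcal L_\eta$ contains no zero of $\Delta$. For (c), let $\eta=\eta^*-\delta$ with $0<\delta\le1$. Then $|a_*|\gtrsim\delta^r$ on $\mathcal L_\eta$. So (\ref{crit}) holds as soon as $\delta^r$ exceeds a constant multiple of $\varepsilon_N$.
\qed

The gain used in Theorem~\ref{thm2}(i) is defined from the zeros of $\Delta$. It need not be known exactly, and a suitable gain can be found from the eigenvalues of $F$ alone.

\begin{prop}\label{prop1}
There is $N^\sharp\ge N^*$, depending only on the PDE and on $n,\kappa,\bar\eta$, such that the following holds for $N\ge N^\sharp$ and every ODE in $\mathcal K(n,\kappa)$. Set $a_0=s^M$. Given $a_l$, build $F$ from $\varpi=s^{N-M}a_l$, and let $a_{l+1}$ be the monic polynomial whose roots are the eigenvalues of $F$ in $\{|s|<\rho\}$. Then every $a_l$ has degree $M$. If $|\eta|\le\bar\eta$ and all zeros of $\Delta$ are at distance at least $\delta>0$ from $\mathcal L_\eta$, then the LMI built from $a_l$ is solvable for all
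\[
l\ge1+M\log_2(2R/\delta).
\]
\end{prop}

\textbf{Proof.}
Write $\Vert f\Vert_R=\max_{|s|\le R}|f(s)|$. Implied constants below depend only on the PDE and on $n,\kappa,\bar\eta$.

The function $D_J$ is uniformly bounded on $\{|s|\le\rho+\frac12\}$, and $|D_J|\ge\frac12(\rho-\kappa)^n$ on $\{|s|=\rho\}$. By Cauchy's estimates, its zeros stay at a uniformly positive distance from this circle. Hence $|a_*|\gtrsim1$ on the circle.

Let $a$ be as in Steps 2--4 above. By (\ref{Psi}), $E\Psi=\Upsilon a/a_*$, where
\[
\Upsilon=\frac{E\hat S\,s^{N-M}}{\prod_{J<j\le N}(s-\mu_j)}
\]
is holomorphic on $\{|s|\le\rho\}$. By (\ref{gam}) and (\ref{Shat}), on this disc
\[
|\Upsilon|\le\upsilon_N:=\frac{32\kappa\bar\gamma_N(2R)^M\rho^{N-M}}{\prod_{J<j\le N}(|\mu_j|-\rho)},
\]
and $\upsilon_N\to0$. The second identity in (\ref{ident}) becomes
\[
\det(sI-F)=D_N(1+\Upsilon)(1+f),\qquad f=\frac{\Upsilon}{1+\Upsilon}\,\frac{a-a_*}{a_*}.
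\]
On the circle, $|f|\lesssim\upsilon_N\Vert a-a_*\Vert_R$, and $\Vert a-a_*\Vert_R\le2(2R)^M$. So for $N$ large, $\upsilon_N\le\frac12$ and $|f|\le\frac12$ on the circle.

By the argument principle, $F$ then has exactly $M$ eigenvalues in the disc. Let $a^+$ be the real monic polynomial with these roots. The sums of the $j$-th powers of the roots of $a^+$ and of $a_*$ differ by
\[
-\frac j{2\pi\ii}\oint_{|s|=\rho}s^{j-1}\log(1+f)\,\mathrm ds,\qquad1\le j\le M .
\]
By Newton's identities, the coefficients of a monic polynomial are polynomial functions of these power sums. Hence $\Vert a^+-a_*\Vert_R\lesssim\upsilon_N\Vert a-a_*\Vert_R$.

Choose $N^\sharp$ so that the contraction factor is at most $\frac12$ for $N\ge N^\sharp$. Then $\Vert a_l-a_*\Vert_R\le2^{1-l}(2R)^M$, which is at most $\delta^M$ for the stated values of $l$. It follows that $|a_l|\le2|a_*|$ on $\mathcal L_\eta\cap\{|s|\le R\}$, and (\ref{crit}) holds.
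\qed

\subsection{Illustration}

Take $p=1$, $\tilde q=q_c=0$, $\theta_1=\pi/2$, $\theta_2=0$ and $\mathcal Tf=f(0)$. The ODE is the integral controller $A=0$, $B=-K_I$, $C=1$, and we take $\eta=0$. With $\Omega_k=(k-\frac12)\pi$,
\[
\mu_k=-\Omega_k^2,\qquad b_k=\frac{(-1)^k\sqrt2}{\Omega_k},\qquad c_k=\sqrt2,\qquad\Delta(s)=s\cosh\sqrt s+K_I .
\]
For $s=2\ii\alpha^2$,
\[
s\cosh\sqrt s=2\alpha^2(-\sinh\alpha\sin\alpha+\ii\cosh\alpha\cos\alpha).
\]
The loop is stable for small $K_I>0$. It remains stable until $K_I$ reaches $K_I^*=\frac{\pi^2}2\sinh\frac\pi2\approx11.36$, where $\Delta$ vanishes at $s_*=\ii\pi^2/2$.

For the plain truncation $L=0$, $\gamma$ is of exact order $N^{-2}$, while $E(s_*)=O(N^{-3})$ because the series alternates. The LMI requires $\gamma|\Phi(s_*)|<1$, that is,
\[
\Big|\frac1{K_I^*}-\frac1{K_I}+E(s_*)\Big|>\gamma .
\]
An interval of stabilizing gains of length $\gtrsim N^{-2}$ is therefore missed.

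Now take $\varpi=s^N$ and $1\le K_I<K_I^*$. We still have $\gamma=O(N^{-2})$. On the imaginary axis, $|h(s)|\le\min\{1,|s|^N/\prod_{j\le N}\Omega_j^2\}$. The curve $\alpha\mapsto s\cosh\sqrt s$ crosses the real axis transversally at $-K_I^*$, so $|S|\lesssim1/(K_I^*-K_I)$ on the imaginary axis for $|s|\le\rho$. Also, $|S|\le8\kappa$ for $|s|\ge\rho$. By (\ref{freq}), for large $N$ all gains
\[
1\le K_I\le K_I^*-e^{-2N\log N+O(N)}
\]
are certified. The attenuation at the critical frequency is $|h(s_*)|=\prod_{j\le N}(1+(2j-1)^4/4)^{-1/2}$. It is about $0.19$, $6.3\times10^{-4}$ and $2.6\times10^{-7}$ for $N=2$, $4$ and $6$.

\section{Lower bound on the order}\label{sec4}

\subsection{Tests based on a fixed model}

One would like to have the exactness of Theorem~\ref{thm2}(i) with a gain that does not depend on the ODE. We show that this is impossible, even if the modal truncation is replaced by any other approximation.

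A \emph{model of order $N$} is a pair $(\tilde\nu,\tilde\chi)\ne(0,0)$ of real polynomials of degree at most $N$. It represents the transfer function $\tilde\nu/\tilde\chi$. A stability test is \emph{based on this model} if, for every ODE that it accepts, the polynomial $\tilde\chi d-\tilde\nu m$ has no root on the imaginary axis.

This covers every robust test for which the model is one of the allowed plants. By (\ref{det}), it covers (\ref{lmi}) with $\eta=0$ and $L$ fixed. It also covers the LMIs of~\cite{LP}, which force the truncated closed-loop matrix to be Hurwitz.

We assume that $G$ is not constant, since otherwise the loop reduces to an ODE. The following lemma is proved in the Appendix.

\begin{lem}\label{lem3}
Assume that $G$ is not constant, and let $I=[\omega_-,\omega_+]$ with $0<\omega_-<\omega_+$. There is $\sigma_0>0$ such that, for every $N\ge2$ and every model of order $N$,
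\[
\max_{\ii I}|\tilde\nu\chi-\tilde\chi\nu|\ge e^{-\sigma_0N\log N}\max_{\ii I}\big(|\tilde\nu|+|\tilde\chi|\big).
\]
\end{lem}

\subsection{Main result}

\begin{thm}\label{thm3}
Assume that $G$ is not constant and that (\ref{sys}) is exponentially stable for at least one ODE. Then there exist $n$, $\kappa$ and $\sigma>0$ with the following property. For every $N\ge2$ and every model of order $N$, there is an ODE in $\mathcal K(n,\kappa)$ such that
\[
\eta^*\ge e^{-\sigma N\log N},
\]
while $\tilde\chi d-\tilde\nu m$ has a root on the imaginary axis.
\end{thm}

\textbf{Proof.}
We add a weakly coupled oscillator to a stabilizing ODE. It is tuned so that the loop with the model is exactly marginal, while the model error moves the true eigenvalues to the left. Implied constants do not depend on $N$ or on the model.

Let $d_0,m_0,\Delta_0$ correspond to a stabilizing ODE of dimension $n_0$. Choose $\delta_0>0$ smaller than its decay rate. The function
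\[
f=\frac{\nu d_0}{\Delta_0}=\frac G{1-Gm_0/d_0}
\]
is holomorphic on a neighborhood of $\{\re s\ge-\delta_0\}$. By Lemma~\ref{lem1}, $|f(s)|\lesssim1+|s|$ on this half-plane. Fix an interval $I$ as in Lemma~\ref{lem3} such that $d_0$ does not vanish on $\ii I$.

Given the model, let $\omega\in I$ maximize $|\tilde\nu\chi-\tilde\chi\nu|(\ii\omega)$. Set
\[
\alpha_1=(\tilde\nu d_0)(\ii\omega),\qquad\alpha_2=(\tilde\chi d_0-\tilde\nu m_0)(\ii\omega).
\]
A direct computation gives
\[
\alpha_1-f(\ii\omega)\alpha_2=\frac{d_0^2(\tilde\nu\chi-\tilde\chi\nu)}{\Delta_0}(\ii\omega).
\]
By Lemma~\ref{lem3}, this number is nonzero and
\[
\epsilon:=\frac{|\alpha_1-f(\ii\omega)\alpha_2|}{|\alpha_1|+|\alpha_2|}
\quad\text{satisfies}\quad e^{-\sigma_0N\log N}\lesssim\epsilon\lesssim1 .
\]

Choose $\theta\in\C$ such that $\theta(\alpha_1-f(\ii\omega)\alpha_2)=2\ii\omega\epsilon$. Then $|\theta|(|\alpha_1|+|\alpha_2|)=2\omega$. For $j=1,2$, let $r_j$ be the real polynomial of degree at most one with $r_j(\ii\omega)=\theta\alpha_j$. Its coefficients are $O(1)$. For $t\in(0,1]$, put
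\[
d_1=s^2+\omega^2+tr_1,\qquad m_1=tr_2 .
\]
Connect the stabilizing ODE in parallel with the companion realization of $m_1/d_1$. The resulting ODE lies in a fixed class $\mathcal K(n_0+2,\kappa)$, and it has $d=d_0d_1$ and $m=m_0d_1+m_1d_0$.

For the model,
\[
\tilde\chi d-\tilde\nu m=d_1(\tilde\chi d_0-\tilde\nu m_0)-m_1\tilde\nu d_0 .
\]
At $\ii\omega$, this equals $t\theta\alpha_1\alpha_2-t\theta\alpha_2\alpha_1=0$.

For the PDE,
\[
\Delta=\Delta_0\,(s^2+\omega^2+t\,\Xi),\qquad\Xi=r_1-fr_2,\qquad\Xi(\ii\omega)=2\ii\omega\epsilon .
\]
Let $s$ be a zero of $\Delta$ with $\re s\ge-\delta_0$. By symmetry we may assume $\im s\ge0$, so that $|s+\ii\omega|\ge\omega_-$. We have $|s^2+\omega^2|\lesssim t(1+|s|)^2$. For $t$ small enough, this gives first $|s|\lesssim1$ and then $|s-\ii\omega|\lesssim t$. The function $\Xi(s)/(s+\ii\omega)$ is uniformly Lipschitz near $\ii\omega$, and it equals $\epsilon$ at that point. Hence
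\[
s-\ii\omega=-\frac{t\,\Xi(s)}{s+\ii\omega}=-t\epsilon+O(t^2).
\]
Take $t=t_0\epsilon$ with $t_0>0$ a small constant. Then $\re s\le-t_0\epsilon^2/2$. Thus $\eta^*\ge\min\{\delta_0,t_0\epsilon^2/2\}$, which proves the theorem.
\qed

\begin{cor}\label{cor2}
Under the assumptions of Theorem~\ref{thm3}, let $\mathcal K(n,\kappa)$ be the class it provides. Let $N(\delta)$ be the least order of a model on which one can base a test that accepts every ODE of this class with $\eta^*\ge\delta$, and no ODE with $\eta^*\le0$. Then, as $\delta\to0$,
\[
\frac{\log(1/\delta)}{\log\log(1/\delta)}\lesssim N(\delta)\lesssim\frac{\log(1/\delta)}{\log\log(1/\delta)} .
\]
The upper bound is achieved by (\ref{lmi}) with $\varpi=s^N$ and $P\succ0$.
\end{cor}

\textbf{Proof.}
Theorem~\ref{thm3} forces $e^{-\sigma N\log N}<\delta$. By Theorems~\ref{thm1} and~\ref{thm2}(ii), any $N\ge N^*$ with $\delta_N\le\delta$ suffices.
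\qed

\section{Conclusion}\label{sec5}

The stability and the decay rate of the loops studied in~\cite{LP} are characterized by a matrix inequality whose size does not depend on the stability margin. This requires the reduced model to depend on the ODE. With a fixed model, the order needed for a margin $\delta$ grows like $\log(1/\delta)/\log\log(1/\delta)$, and an explicit LMI attains this growth.

Some points remain open. The constants in the exponents of Theorems~\ref{thm2}(ii) and~\ref{thm3} do not match. Condition (\ref{lmi}) is an LMI for each $L$, but we have no formulation that is jointly convex in $L$ and $P$. The series defining $\tilde C_N$ was treated as exact, and rounding errors were not studied. Finally, we have not settled the questions of~\cite{baudouin,blv} for the particular conditions proposed in those papers.

\appendix
\section{Proof of Lemma~\ref{lem3}}

A model of order $N$ is also a model of any higher order, so it suffices to treat large $N$. Implied constants depend only on the PDE and on $I$. Put $f=\tilde\nu\chi-\tilde\chi\nu$.

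\emph{Step 1: size of $\chi$ and $\nu$.} Gronwall's lemma applied to $(\sqrt{1+|s|}\,\psi,\,p\psi')$ gives
\begin{equation}\label{growth}
|\chi(s)|+|\nu(s)|\le e^{O(1+\sqrt{|s|})}.
\end{equation}
By Hadamard's factorization theorem, $\chi(s)=\chi(q_c)\prod_k(1+(s-q_c)/\lambda_k)$. Hence $|\chi(s)|\ge|\chi(q_c)|>0$ for real $s\ge q_c$.

We next claim that $|c_k|+|c_{k+1}|\gtrsim1$ for large $k$. Suppose first that $0<\zeta_m<1$. Then $\alpha=\pi\vartheta(\zeta_m)$ lies in $(0,\pi)$, and the claim follows from (\ref{asym}) and the inequality
\[
\sin\alpha\le|\cos t|+|\cos(t+\alpha)|,\qquad t\in\R .
\]
Suppose now that $\zeta_m\in\{0,1\}$. The vector $(\phi_k(\zeta_m),\phi_k'(\zeta_m))$ lies on a fixed line determined by the boundary condition, and its norm is $\gtrsim1$ by (\ref{asym}). So either $|c_k|\gtrsim1$, or all $c_k$ vanish. The second case is excluded by (\ref{G}), since $G$ is not constant.

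Write $\psi(\cdot,\mu_k)=t_k\phi_k$. The initial conditions of $\psi$ and (\ref{asym}) give $|t_k|\gtrsim1/k$. Since $\nu(\mu_k)=t_kc_k$, we can choose, for $0\le j\le N$, an index $k_j\in\{N+2j,N+2j+1\}$ such that
\[
|\nu(\mu_{k_j})|\gtrsim1/N .
\]

\emph{Step 2: interpolation.} Consider the two families of nodes
\[
s_j=\mu_{k_j},\qquad s_j'=N^2+jN,\qquad0\le j\le N .
\]
All nodes are $O(N^2)$. Within each family, the nodes of indices $i$ and $j$ are at distance $\gtrsim N|i-j|$, by (\ref{gap}) for the first family.

For $\varrho\ge1$, let $\mathcal E_\varrho$ be the image of $\{|\zeta|=\varrho\}$ under
\[
\zeta\mapsto\ii\Big(\frac{\omega_++\omega_-}2+\frac{\omega_+-\omega_-}4\big(\zeta+\zeta^{-1}\big)\Big).
\]
Then $\mathcal E_1=\ii I$, and the other $\mathcal E_\varrho$ are nested ellipses around it. Put $\mathsf M(\varrho)=\max_{\mathcal E_\varrho}|f|$. Fix $\varrho$ equal to a constant times $N^2$, large enough that $\mathcal E_\varrho$ encloses all the nodes.

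Let $Q$ be a polynomial of degree at most $N$. By Lagrange's formula, on and inside $\mathcal E_{2\varrho}$, $|Q|$ is at most its maximum over either family of nodes multiplied by
\[
\sum_{j=0}^N\frac{e^{O(N)}N^{2N}}{N^N\,j!\,(N-j)!}=e^{O(N)} .
\]
Since $\chi(s_j)=0$, we have
\[
|\tilde\chi(s_j)|=\frac{|f(s_j)|}{|\nu(s_j)|}\lesssim N\,\mathsf M(\varrho).
\]
Hence $|\tilde\chi|\le e^{O(N)}\mathsf M(\varrho)$ on and inside $\mathcal E_{2\varrho}$. Next, $\tilde\nu=(f+\tilde\chi\nu)/\chi$, so Step~1 gives $|\tilde\nu(s_j')|\le e^{O(N)}\mathsf M(\varrho)$. Interpolating again, we obtain
\begin{equation}\label{poly}
|\tilde\nu|+|\tilde\chi|\le e^{O(N)}\mathsf M(\varrho)\quad\text{on and inside }\mathcal E_{2\varrho}.
\end{equation}
In particular $\mathsf M(\varrho)>0$. Together with (\ref{growth}), this also gives $\mathsf M(2\varrho)\le e^{O(N)}\mathsf M(\varrho)$.

\emph{Step 3: propagation of smallness.} Apply Hadamard's three-circles theorem to $f$, viewed as a function of $\zeta$. It gives
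\[
\mathsf M(\varrho)\le\mathsf M(1)^\tau\,\mathsf M(2\varrho)^{1-\tau},\qquad\tau=\frac{\log2}{\log(2\varrho)}\gtrsim\frac1{\log N}.
\]
Therefore
\[
\mathsf M(1)\ge e^{-O(N/\tau)}\mathsf M(\varrho)\ge e^{-O(N\log N)}\mathsf M(\varrho).
\]
Combining this with (\ref{poly}) on $\ii I$ proves the lemma.
\qed

\end{document}
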